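\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ic}{\mathbin{\square}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\smallskip\emph{#1}}

\begin{document}

\title[Sharp convex infimum convolution inequality]{The sharp constant in the convex infimum convolution inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symmetric random variable with log-concave tails and Cram\'er transform $\Lambda^*$ satisfies the convex infimum convolution inequality with the cost function $\Lambda^*(\cdot/2)$. The constant $2$ is best possible and replaces the constant $1680e$ of Strzelecka, Strzelecki and Tkocz. We deduce a sharp inequality without the symmetry assumption, valid in particular for all log-concave product measures.
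\end{abstract}

\maketitle

\section{Introduction}

Dimension-free concentration for product measures usually comes from a one-dimensional inequality which tensorises, so a constant found on the line is inherited in every dimension. In this note we find the best constant in one such inequality, which goes back to Maurey \cite{Mau}.

For functions $f,\varphi$ on $\RR^n$ write $f\ic\varphi(x)=\inf_y\{f(y)+\varphi(x-y)\}$. A random vector $X$ in $\RR^n$ satisfies the \emph{infimum convolution inequality} (ICI) with a cost function $\varphi\colon\RR^n\to[0,\infty]$ if
\begin{equation}\label{eq:ICI}
\EE e^{f\ic\varphi(X)}\,\EE e^{-f(X)}\le 1
\end{equation}
for all bounded measurable $f$. It satisfies the \emph{convex ICI} if \eqref{eq:ICI} is true for all convex $f\colon\RR^n\to\RR$ which are bounded from below.

Lata{\l}a and Wojtaszczyk \cite{LW} noticed that a convex cost function for a symmetric vector $X$ cannot exceed the Cram\'er transform $\Lambda_X^*$. They proved the ICI with the cost $\Lambda_X^*(\cdot/48)$ for symmetric log-concave product measures and conjectured that a universal constant works for all symmetric log-concave measures. Two consequences of their conjecture, the Kannan--Lov\'asz--Simonovits conjecture and the comparison of weak and strong moments, have been obtained in recent preprints; see \cite{BKL} and \cite{Zha}. Ma{\l}ogrosz \cite{Mal} used the costs $\Lambda^*_{X-X'}(\cdot/\beta)$, with $X'$ an independent copy of $X$, which are also suitable for non-symmetric laws. He obtained $\beta=2$ for the one-sided and the symmetric exponential law, and $\beta<9.62$ for symmetric log-concave product measures.

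The convex ICI is dual to a weak transport-entropy inequality \cite{GRST} and also holds for many measures with disconnected support. On the line it was characterised, up to constants, in \cite{FMNW} for the quadratic-linear cost and in \cite{GRSST} for convex costs which are quadratic near zero. Strzelecka, Strzelecki and Tkocz \cite{SST} derived from the latter result the convex ICI with the cost $\Lambda_X^*(\cdot/(1680e))$ for all symmetric variables with log-concave tails. We know of no later improvement for this class.

We show that the optimal constant in their theorem is $2$. The proof is direct and does not rely on the above characterisations. We then transfer the result to non-symmetric variables, again with the optimal constant.

\section{Main results}

For a random vector $X$ in $\RR^n$ let
\[
\Lambda_X(t)=\ln\EE e^{\langle t,X\rangle},\qquad
\Lambda_X^*(x)=\sup_{t\in\RR^n}\{\langle t,x\rangle-\Lambda_X(t)\}.
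\]
In general, a star denotes the Legendre transform. As in \cite{LW,SST}, convex $\IC(\beta)$ stands for the convex ICI with the cost $\Lambda_X^*(\cdot/\beta)$.

\begin{theorem}\label{thm:main}
Let $X$ be a symmetric random variable for which the function
\[
N(s)=-\ln\PP(|X|\ge s),\qquad s\ge0,
\]
is convex. Then $X$ satisfies convex $\IC(2)$.
\end{theorem}

The constant is attained at both ends of this class. If $\beta<2$, then convex $\IC(\beta)$ fails for every non-zero bounded symmetric variable, and it also fails for the symmetric exponential one. Moreover, the cost in Theorem~\ref{thm:main} cannot be multiplied by any factor greater than $1$ (see Section~\ref{sec:examples}).

Our second result does not require symmetry.

\begin{theorem}\label{thm:nonsym}
Let $X$ be a random variable such that $x\mapsto\PP(X\ge x)$ and $x\mapsto\PP(X\le x)$ are log-concave on $\RR$, and let $X'$ be its independent copy. Then $X$ satisfies the convex ICI with the cost $\Lambda^*_{X-X'}(\cdot/2)$.
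\end{theorem}

This covers all log-concave laws on the line, and the one-sided exponential law shows that the constant $2$ is optimal here too. For symmetric $X$ we have $\Lambda^*_{X-X'}(x/2)=2\Lambda_X^*(x/4)\le\Lambda_X^*(x/2)$, so in that case Theorem~\ref{thm:main} gives more.

\begin{corollary}\label{cor}
Let $X$ be a random vector in $\RR^n$ with independent coordinates and let $X'$ be its independent copy. Put $Y=X$ if the coordinates are as in Theorem~\ref{thm:main}, or $Y=X-X'$ if they are as in Theorem~\ref{thm:nonsym}. Then $X$ satisfies the convex ICI with the cost $\Lambda_Y^*(\cdot/2)$. In particular, for every norm on $\RR^n$ and every $\lambda>0$,
\[
\EE e^{\lambda(\|X\|-\|X'\|)}\le\sup_{\|u\|_*\le1}\EE e^{2\lambda\langle u,Y\rangle}.
\]
\end{corollary}

The first assertion is the tensorisation property of the convex ICI (see \cite{Mau} and \cite[Section~2]{SST}). For the second take $f=\lambda\|\cdot\|$ and note that $f\ic\Lambda_Y^*(\cdot/2)(x)\ge\lambda\langle u,x\rangle-\Lambda_Y(2\lambda u)$ whenever $\|u\|_*\le1$. Also, the comparison of weak and strong moments in \cite[Theorem~2.4]{SST} is linear in $\beta$, so for the vectors considered there Corollary~\ref{cor} divides its constant by $840e$.

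Our argument depends on the convexity of $f$. It does not give the best constant for arbitrary test functions, and it does not address the conjecture of \cite{LW} for non-product measures.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:nonsym} in Section~\ref{sec:nonsym}. Section~\ref{sec:examples} contains the examples showing optimality.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We couple the two Gibbs measures associated with \eqref{eq:ICI} through their quantiles and linearise the logarithms of the Jacobians. This starting point comes from the treatment of the exponential law by Maurey \cite{Mau} and Talagrand \cite{Tal}. We then integrate with the help of mixtures of conditional cumulant-generating functions of $|X|$. The errors are controlled by an inequality of Hardy type, and what remains is a perturbation of the inequality for a random sign.

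In the lemmas below $X$ is \emph{regular}, by which we mean that $N$ is finite and $C^1$ on $[0,\infty)$ and that the non-decreasing function $h=N'$ is positive and unbounded. Then $R=|X|$ has the density $\psi=he^{-N}$ and all exponential moments. For $s\ge0$ let $R_s$ have the law of $R-s$ conditioned on $R>s$, and put
\[
m_s=\EE R_s,\quad L_s(\tau)=\ln\EE e^{\tau R_s},\quad
k_s(\tau)=1-e^{-L_s(\tau)},\quad j_s(\tau)=-k_s(-\tau).
\]
We drop the subscript when $s=0$. Primes on these functions denote derivatives in $\tau$. Differentiating $\ln\EE(e^{\tau R}\mid R>s)$ gives
\begin{equation}\label{eq:ds}
\partial_s\bigl(\tau s+L_s(\tau)\bigr)=h(s)k_s(\tau),\qquad \tau\in\RR.
\end{equation}
For $\tau\ge0$ define the increasing functions
\[
\theta(\tau)=\tfrac12\bigl(L(\tau)-L(-\tau)\bigr),\qquad u(\tau)=\ln\bigl(1+L(\tau)\bigr).
\]
Writing $\Lambda=\Lambda_X$, we have
\begin{equation}\label{eq:Lambda}
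\Lambda(\tau)=\tfrac12\bigl(L(\tau)+L(-\tau)\bigr)+\ln\cosh\theta(\tau).
\end{equation}
Since $L(\tau)+L(-\tau)\ge0$, we get $\theta\le L$ and $\ln\cosh\theta\le\Lambda$.

The first lemma collects standard consequences of a monotone hazard rate (compare \cite{BMP}).

\begin{lemma}\label{lem:hazard}
For $\tau>0$ the following holds.
\begin{itemize}
\item[(a)] $m_s$ and $k_s(\tau)$ are non-increasing in $s$, and $L_s'(\tau)\le L'(\tau)$.
\item[(b)] $k_s(\tau)/\tau$ is non-increasing and $j_s(\tau)/\tau$ is non-decreasing in $\tau$, and
\[
\tau k_s'(\tau)\le k_s(\tau)\le m_s\tau\le j_s(\tau)\le\tau j_s'(\tau).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The hazard rate $h$ is non-decreasing, so $R_s$ decreases stochastically in $s$. This gives the first two claims. The law with density proportional to $e^{\tau s}\psi(s)$ has the hazard rate $h(s)(1-k_s(\tau))$, which is therefore non-decreasing as well. Its mean residual life at $s$ equals $L_s'(\tau)$, so this quantity is non-increasing in $s$.

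(b) The function $G(a)=\PP(R_s>a)$ satisfies $G(a+b)\le G(a)G(b)$ for $a,b\ge0$. For $\tau\in\RR$ let $H(\tau)=\int_0^\infty e^{\tau a}G(a)\,da$. Then
\[
H'(\tau)=\int_0^\infty\!\!\int_0^\infty e^{\tau(a+b)}G(a+b)\,da\,db\le H(\tau)^2 .
\]
As $e^{L_s(\tau)}=1+\tau H(\tau)$, the positive function $\tau/k_s(\tau)=\tau+1/H(\tau)$ is non-decreasing on $\RR$. Its value at $0$ is $1/m_s$, and all the claims follow.
\end{proof}

In particular $e^{2\theta}=(1+j)/(1-k)\ge(1+k)/(1-k)$, so $k_s\le k\le\tanh\theta$ and
\begin{equation}\label{eq:lower}
-\ln\bigl(1-k_s(\tau)^2\bigr)\le2\ln\cosh\theta(\tau)\le2\Lambda(\tau)\le\Lambda(2\tau),\qquad \tau\ge0.
\end{equation}

Next we bound the increments of $k_s$ uniformly in $s$. Let
\[
\Phi(a)=\begin{cases}-\frac12\ln(1-a),&0\le a\le\frac12,\\ \frac12\ln(4a),&\frac12\le a\le1,\end{cases}
\qquad
\chi(\vartheta)=\begin{cases}\frac34,&0\le\vartheta\le0.8,\\ (\vartheta+1-e^{-\vartheta})^{-1},&\vartheta>0.8.\end{cases}
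\]

\begin{lemma}\label{lem:incr}
For every $s\ge0$ we have on $(0,\infty)$
\[
\text{\rm(a) } k_s'\le u',\qquad
\text{\rm(b) } (\cosh u)'\le(\ln\cosh\theta)',\qquad
\text{\rm(c) } (\Phi\circ k_s)'\le\chi(\theta)\theta'.
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:hazard} and the inequality $L\le\tau L'$ throughout. We have
\begin{equation}\label{eq:two}
k_s'=(1-k_s)L_s'\le(1-k_s)L',\qquad k_s'\le k_s/\tau .
\end{equation}
The second bound gives $Lk_s'\le k_sL'$. Adding the first one we get $(1+L)k_s'\le L'$, which is (a).

Put $\sigma=\tau L'$ and $\iota=j/(1+j)$. Then $2\tau\theta'=\sigma+\tau j'/(1+j)\ge\sigma+\iota$. Moreover $(1-k)\sigma=\tau k'\le k$ and $\iota\ge k/(1+k)$. Hence $\iota\ge\sigma(1-k)/(1+k)$, so $\theta'\ge L'/(1+k)$. Since $2e^L-1\ge(1+L)^2$,
\[
\theta'\tanh\theta\ge\frac{kL'}{1+k}=\frac{L'}2\Bigl(1-\frac1{2e^L-1}\Bigr)
\ge\frac{L'}2\Bigl(1-\frac1{(1+L)^2}\Bigr)=(\cosh u)'.
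\]
This proves (b).

Finally, $\Phi'(a)=1/(2\max\{a,1-a\})$, so \eqref{eq:two} yields
\[
(\Phi\circ k_s)'\le\frac{\sigma\wedge1}{2\tau}\le\frac{\sigma\wedge1}{\sigma+\iota}\,\theta'.
\]
From $k\ge\sigma/(1+\sigma)$ we get $\iota\ge\sigma/(1+2\sigma)\ge(\sigma\wedge1)/3$, so the last fraction is at most $3/4$. Also, the number $\gamma=\ln(1+j)=2\theta-L$ lies in $[0,\theta]$, whence
\[
\sigma+\iota\ge2\theta-\gamma+1-e^{-\gamma}\ge\theta+1-e^{-\theta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:elem}
For $0\le a\le b<1$,
\begin{gather}
\tfrac12\ln(1-a^2)-\ln(1-b^2/4)\le\int_0^{b-a}s\cosh(a+s)\,ds,\label{eq:elem1}\\
\tfrac12\ln(1-a)\le-\Phi(a),\qquad -\ln(1-b/2)\le\Phi(a)+\tfrac34(b-a).\label{eq:elem2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\delta=b-a$. The left-hand side of \eqref{eq:elem1} is at most $\frac{b^2}4-\frac{a^2}2+\frac{b^4}{24}-\frac{a^4}4$. Since $\cosh x\ge1+x^2/2$, the right-hand side is at least $\frac{\delta^2}2+\frac{a^2\delta^2}4+\frac{a\delta^3}3+\frac{\delta^4}8$. It remains to use $b^2\le2a^2+2\delta^2$ and
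\[
b^4\le6a^4+6a^2\delta^2+8a\delta^3+3\delta^4,
\]
which follows from $4a^3\delta\le3a^4+\delta^4$.

The first part of \eqref{eq:elem2} follows from $4a(1-a)\le1$. By convexity in $b$, it suffices to check the second part for $b=a$ and $b=1$. For $b=a$ it reads $(1-a/2)^2\ge1-a$ on $[0,\frac12]$ and $(1-a)(3a-a^2-1)\ge0$ on $[\frac12,1]$. For $b=1$ we need $\Phi(a)-\frac34a\ge\ln2-\frac34$. On $[0,\frac12]$ the left-hand side has the minimum $\frac12\ln\frac32-\frac14>\ln2-\frac34$, attained at $a=\frac13$. On $[\frac12,1]$ it is concave, and equality holds at $a=1$.
\end{proof}

The next estimate will be used for very steep test functions.

\begin{lemma}\label{lem:crude}
We have $\EE\sup_{t\ge0}e^{tR+L(t)-L(2t)}\le7/5$.
\end{lemma}

\begin{proof}
Define $\zeta$ by $\zeta(0)=1$ and $\zeta'(s)=e^{s/2}/(4+3s/4)$. Then $\zeta'(s)\ge e^{s/4}/4$, so $\zeta(s)\ge e^{s/4}$. Fix $x,t\ge0$ and put $s_0=N(x)$, $Z=e^{t(R-x)}$. We claim that
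\begin{equation}\label{eq:zeta}
e^{tx+L(t)-L(2t)}=\EE Z/\EE Z^2\le\zeta(s_0).
\end{equation}
The function $z\mapsto z-\zeta(s_0)z^2$ decreases on $[1,\infty)$, so it is enough to prove the inequality with $Z\wedge1$ in place of $Z$. As $N(R)$ is standard exponential, $\EE(Z\wedge1)^i=e^{-s_0}n_i(s_0)$, where
\[
n_i(s)=1+\int_0^se^az(a)^i\,da,\qquad z(a)=\exp\bigl(tN^{-1}(s_0-a)-tx\bigr).
\]
Let $\rho=n_1/n_2$ and $y=e^{s/2}z(s)$. The function $z$ is log-concave and $z(0)=1$, so Jensen's inequality gives $n_2(s)\ge1+sy$. At every point where $\rho(s)>\zeta(s)$ we thus have
\[
\rho'(s)=\frac{e^sz(1-\rho z)}{n_2}\le e^{s/2}\,\frac{y(1-e^{-s/4}y)_+}{1+sy}\le\zeta'(s).
\]
Indeed, the last inequality amounts to $(4-s/4)y\le1+(4+3s/4)e^{-s/4}y^2$. This is clear if $s\ge16$. For $s=16a$, $a<1$, it follows from $(1-a)^2\le(1+3a)e^{-4a}$, which is true because
\[
\frac{d}{da}\ln\frac{(1+3a)e^{-4a}}{(1-a)^2}=\frac{1-5a+12a^2}{(1-a)(1+3a)}>0 .
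\]
Since $\rho(0)=\zeta(0)$, we conclude that $\rho\le\zeta$ on $[0,s_0]$, and \eqref{eq:zeta} follows. Finally, by Jensen's inequality for the measure $se^{-s}ds$,
\begin{align*}
\EE\zeta(N(R))&=1+\frac12\int_0^\infty\frac{e^{-s}\,ds}{1+3s/8}
=\frac32-\frac3{16}\int_0^\infty\frac{se^{-s}\,ds}{1+3s/8}\\
&\le\frac32-\frac3{16}\cdot\frac47<\frac75.\qedhere
\end{align*}
\end{proof}

The last lemma is the numerical inequality to which the theorem will be reduced. For $\vartheta\ge0$ put
\begin{gather*}
c(\vartheta)=\vartheta-\ln\cosh\vartheta,\qquad
b(\vartheta)=\frac23\Bigl(1+\vartheta-\frac1{1+\vartheta}\Bigr),\\
w(\vartheta)=\max_{0<\sigma\le1}\sigma\bigl(c'(\vartheta)-\chi(\vartheta)\ln\sigma\bigr),\qquad
C(\vartheta)=\int_0^\vartheta w .
\end{gather*}
Explicitly, $w=c'$ where $c'\ge\chi$, and $w=\chi\exp(c'/\chi-1)$ elsewhere. Let also $I(p)=p\ln p+(1-p)\ln(1-p)+\ln2$.

\begin{lemma}\label{lem:num}
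If $0<p/15\le q\le p<1$ and $\vartheta,\eta\ge0$, then
\begin{equation}\label{eq:num}
pC(\vartheta)-q\vartheta+q\eta\Bigl(\ln\frac pq-b(\vartheta)-\frac89\eta\Bigr)\le I(p)+I(q).
\end{equation}
\end{lemma}

\begin{proof}
Write $z=e^{-\vartheta}$ and $B(\vartheta)=\ln\frac{3-z}{1+z}$. We have $pa-I(p)\le\ln\frac{1+e^a}2$ for all $a\in\RR$, and $(1+e^{B(\vartheta)})(1+z)=4$. Hence
\begin{equation}\label{eq:B}
pB(\vartheta)-q\vartheta\le I(p)+I(q),\qquad\vartheta\ge0 .
\end{equation}
The function $B$ is concave, since $B'=4/(3e^\vartheta+2-e^{-\vartheta})$. Let $\eps(\vartheta)=\frac98e^{-2-b(\vartheta)}$, a convex decreasing function. We first show that
\begin{equation}\label{eq:CB}
\begin{aligned}
C&\le B&&\text{on }[0,1.6],\\
C+\eps&\le B&&\text{on }[1.6,3],\\
C(\vartheta)+\eps(\vartheta)&\le B(3)+(\vartheta-3)/15&&\text{for }\vartheta\ge3.
\end{aligned}
\end{equation}

For $\vartheta\le0.8$ we have $T:=\tanh\vartheta\le2/3$ and $z>0.44$. The inequality $e^{-y}\le1-y+y^2/2$, $y\ge0$, gives $w-c'\le\frac23(T-\frac14)_+^2\le\frac{25}{96}T^2$, whereas
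\[
B'-c'=\frac{2z(2+z)(1+z^2)}{(3-z)(1+z)^3}\,T^2\ge\frac{z(2+z)}4\,T^2\ge\frac{25}{96}T^2 .
\]
So $C\le B$ on $[0,0.8]$.

Like $c'$ and $\chi$, the function $w$ is non-increasing on $[0,\infty)$ and convex on each of the intervals $[0,0.8]$ and $(0.8,\infty)$. The trapezoidal rule with the nodes below therefore bounds $C$ from above. The other rows are values of explicit functions.
\[
\begin{array}{c|cccccccc}
\vartheta&0&0.4&0.8&1.2&1.6&2&3&5\\ \hline
w\le&1&0.631&0.432&0.266&0.186&0.143&0.095&0.062\\
C\le&0&0.327&0.540&0.680&0.771&0.837&0.956&\\
\eps\le&&&&&0.035&0.026&0.013&\\
B\ge&&&0.565&0.729&0.845&0.925&1.033&
\end{array}
\]
Between consecutive nodes $\vartheta_1<\vartheta_2$ in $[0.8,3]$ we bound $C$ by the affine function $C(\vartheta_1)+w(\vartheta_1)(\vartheta-\vartheta_1)$. At $\vartheta_2=1.2,\,1.6,\,2,\,3$ these bounds are at most $0.713$, $0.787$, $0.846$, $0.980$ respectively. As $B$ and $B-\eps$ are concave, comparison at the endpoints proves the first two lines of \eqref{eq:CB}. For the third line note that $w(5)<1/15$, so by convexity $\int_3^\infty(w-\frac1{15})_+\le0.029$, and that $0.956+0.029+0.013<B(3)$.

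Denote by $V$ the third term on the left-hand side of \eqref{eq:num}.

\textbf{Case 1.} $\vartheta\ge1.6$. With $y=\ln(p/q)-b(\vartheta)$ we have
\[
V\le\tfrac9{32}\,qy_+^2=\tfrac9{32}\,pe^{-b(\vartheta)}y_+^2e^{-y}\le p\eps(\vartheta).
\]
Now \eqref{eq:num} follows from \eqref{eq:CB}, $q\ge p/15$, and \eqref{eq:B} at the point $\vartheta\wedge3$.

\textbf{Case 2.} $\vartheta\le1.6$. The function $\alpha=-\ln B'$ satisfies $\alpha(0)=0$ and
\[
\alpha'=1-\frac{2z(1-z)}{3+2z-z^2}\in[\tfrac56,1].
\]
On $[0,1]$ we have $\alpha(\vartheta)\le\vartheta\le b(\vartheta)$. On $[1,\infty)$ we have $b'\le\frac56$, and $\alpha(1.6)<1.43<b(1.6)$. Thus $\alpha\le b$ on $[0,1.6]$. Using $\alpha'\le1$ once more,
\[
B(\vartheta+\eta)-B(\vartheta)\ge e^{-b(\vartheta)}(1-e^{-\eta})\ge\eta e^{-b(\vartheta)-\eta/2}.
\]
Since $q(\ln(p/q)-a)\le pe^{-a}-q$ for every $a$, we get
\[
V\le\eta\bigl(pe^{-b(\vartheta)-8\eta/9}-q\bigr)\le p\bigl(B(\vartheta+\eta)-B(\vartheta)\bigr)-q\eta .
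\]
So \eqref{eq:num} follows from \eqref{eq:CB} and \eqref{eq:B} at the point $\vartheta+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X$ is not identically zero. Let $\varphi=\Lambda^*(\cdot/2)$, let $f$ be convex and bounded from below, and let $g=f\ic\varphi$. Then $g$ is a finite convex function and
\begin{equation}\label{eq:g}
g(x)=\sup_t\{tx-f^*(t)-\Lambda(2t)\}.
\end{equation}
Since $f^*(0)<\infty$ and $\Lambda$ is finite near $0$, the supremum may be restricted to those $t$ for which $2t$ lies in the interior $D$ of $\{\Lambda<\infty\}$.

\step{Step 1 (simplifying the test function).}
If $f$ is not monotone, it attains its minimum at some $y_0$, and we may assume that $f(y_0)=0$. Put $f_1=f1_{[y_0,\infty)}$, $f_2=f1_{(-\infty,y_0]}$ and $g_i=f_i\ic\varphi$. Then $f=f_1+f_2$ and $g=g_1+g_2$, where $f_1,g_1$ are non-decreasing and $f_2,g_2$ are non-increasing. By Chebyshev's association inequality,
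\[
\EE e^{g(X)}\,\EE e^{-f(X)}\le\prod_{i=1,2}\EE e^{g_i(X)}\,\EE e^{-f_i(X)}.
\]
After a reflection, it therefore suffices to consider non-decreasing $f$. The functions $f_a=f\ic(a|\cdot|)$ satisfy $f_a\le f$, and $f_a\ic\varphi\uparrow g$ as $2a\uparrow\sup D$. So we may also assume that $f$ is $a$-Lipschitz with $2a\in D$. Then $g^*=f^*+\Lambda(2\,\cdot)$ is strongly convex with domain in $[0,a]$, so $g'$ exists, is Lipschitz and takes values in $[0,a]$. The supremum in \eqref{eq:g} is attained at $t=g'(x)$, and hence
\begin{equation}\label{eq:tangent}
g(x)-f(y)\le g'(x)(x-y)-\Lambda(2g'(x)),\qquad x,y\in\RR .
\end{equation}

\step{Step 2 (regularisation).}
Approximating the derivative of $N$, we find regular variables $X_n$ with $N_n\to N$ pointwise, except possibly at the right endpoint of the support. We may assume that $X_n\to X$ a.s. If $|\tau|<\tau'\in D$, then $N(s_0)>\tau's_0$ for all large $s_0$. For such $s_0$, convexity gives $N_n(s)\ge\tau's$ for $s\ge s_0$ and large $n$. Thus $\Lambda_{X_n}\to\Lambda$ on $D$. By \eqref{eq:g}, the functions $g_n=f\ic\Lambda_{X_n}^*(\cdot/2)$ satisfy $\liminf g_n(X_n)\ge g(X)$. Fatou's lemma and the boundedness of $e^{-f}$ show that \eqref{eq:ICI} passes to the limit. From now on $X$ is regular.

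\step{Step 3 (coupling).}
Let $Z_1=\EE e^{g(X)}$, $Z_2=\EE e^{-f(X)}$ and $J=\ln(Z_1Z_2)$. Our goal is $J\le0$. Define decreasing $C^1$ functions $x,y\colon(0,1)\to\RR$ by
\[
\EE e^{g(X)}1_{\{X>x(r)\}}=rZ_1,\qquad \EE e^{-f(X)}1_{\{X>y(r)\}}=rZ_2 ,
\]
and numbers $p,q$ by $x(p)=y(q)=0$. As $f$ and $g$ are non-decreasing, $x\ge y$ and $q\le\frac12\le p$. Put $t(r)=g'(x(r))$ and $v=2t$. These functions are non-negative, bounded, non-increasing and locally Lipschitz. Differentiating the definitions of $x$ and $y$ and using \eqref{eq:tangent}, we obtain at every $r\in(0,1)$
\begin{equation}\label{eq:point}
J+2\ln2\le t(x-y)-\Lambda(v)+\ln\bigl(\psi(|x|)|x'|\bigr)+\ln\bigl(\psi(|y|)|y'|\bigr).
\end{equation}

\step{Step 4 (integration).}
For $r\le p$ and $r\le q$ respectively, set
\begin{align*}
\kappa&=k_{x(r)}(v(r)),&\hat\kappa&=\frac1r\int_0^rk_{x(r)}(v(\rho))\,d\rho,&
E_1&=\ln\frac{\sqrt{1-\kappa}}{1-\hat\kappa/2},\\
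\lambda&=j_{y(r)}(v(r)),&\hat\lambda&=\frac1r\int_0^rj_{y(r)}(v(\rho))\,d\rho,&
E_2&=\ln\frac{\sqrt{1+\lambda}}{1+\hat\lambda/2}.
\end{align*}
Let $\bar x=(-x)_+$, $\bar y=-y$ and $P(s,\tau)=\tau s+L_s(\tau)-L(\tau)$. Consider
\begin{align*}
V_1(r)&=\frac12\int_0^r\bigl[v(\rho)x(r)+L_{x(r)}(v(\rho))\bigr]d\rho-rN(x(r)),&&0<r\le p,\\
V_2(r)&=\frac12\int_0^r\bigl[-v(\rho)y(r)+L_{y(r)}(-v(\rho))\bigr]d\rho-rN(y(r)),&&0<r\le q,\\
V_3(r)&=(1-r)\bigl[N(\bar y)+N(\bar x)-P(\bar y,t)+P(\bar x,t)\bigr],&&q\le r<1.
\end{align*}
By the Cauchy--Schwarz inequality, $r=O(e^{-N(x)/2})$ as $r\to0$ and $1-r=O(e^{-N(\bar y)/2})$ as $r\to1$. Together with $y\le x$ this gives $V_1(0+)=V_2(0+)=V_3(1-)=0$. Moreover
\[
V_1(p)=\tfrac12\int_0^pL(v),\qquad V_2(q)=\tfrac12\int_0^qL(-v),\qquad V_3(q)=0 .
\]

By \eqref{eq:ds},
\[
V_1'=tx-\tfrac12\ln(1-\kappa)-N(x)+rh(x)|x'|(1-\hat\kappa/2).
\]
We apply the inequality $\xi\ge1+\ln\xi$ to the last term and treat $V_2$ in the same way. This gives
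\begin{align}
tx+\ln(\psi(x)|x'|)&\le V_1'-1-\ln r+E_1&&\text{on }(0,p),\label{eq:V1}\\
-ty+\ln(\psi(y)|y'|)&\le V_2'-1-\ln r+E_2&&\text{on }(0,q).\label{eq:V2}
\end{align}
Since $\partial_s\partial_\tau P=h(s)k_s'(\tau)\ge0$, $\bar y\ge\bar x$ and $t'\le0$, the term of $V_3'$ which contains $t'$ is non-negative. Therefore, almost everywhere,
\begin{align*}
V_3'\ge{}&P(\bar y,t)-N(\bar y)+(1-r)h(\bar y)\bar y'\,(1-k_{\bar y}(t))\\
&-P(\bar x,t)-N(\bar x)+(1-r)h(\bar x)\bar x'\,(1+k_{\bar x}(t)).
\end{align*}
On $(q,p)$ the second line vanishes. Using $\xi\ge1+\ln\xi$ and $L(t)\le L(v)/2$, we get there
\begin{equation}\label{eq:V3}
-ty+\ln(\psi(\bar y)\bar y')\le V_3'-1-\ln(1-r)+\tfrac12L(v).
\end{equation}
On $(p,1)$ we use $\xi\ge1+\ln\xi$ in both lines. The terms $L(t)$ cancel, and by \eqref{eq:lower}
\begin{equation}\label{eq:V4}
\begin{aligned}
t(x-y)+\ln(\psi(\bar x)\bar x')+\ln(\psi(\bar y)\bar y')
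&\le V_3'-2-2\ln(1-r)-\ln(1-k_{\bar x}(t)^2)\\
&\le V_3'-2-2\ln(1-r)+\Lambda(v).
\end{aligned}
\end{equation}
Insert \eqref{eq:V1}--\eqref{eq:V4} into \eqref{eq:point} and integrate over $(0,1)$. In view of \eqref{eq:Lambda}, the result is
\begin{equation}\label{eq:master}
J+I(p)+I(q)\le\int_0^q\bigl[E_1+E_2-\ln\cosh\theta(v)\bigr]dr+\int_q^p\bigl[E_1+c(\theta(v))\bigr]dr.
\end{equation}

\step{Step 5 (the first integral).}
Fix $r<q$, so that $x\ge y>0$, and let $\hat v=\frac1r\int_0^rv\ge v$. We claim that
\begin{equation}\label{eq:E2}
E_2\le\tfrac12\ln(1+\kappa)-\ln(1+\hat\kappa/2).
\end{equation}
By Lemma~\ref{lem:hazard}, $k_x(\tau)\le m_x\tau\le m_y\tau\le j_y(\tau)$ for $\tau\ge0$, so $\kappa\le\lambda$ and $\hat\kappa\le\hat\lambda$. This settles the case $v=0$. If $v>0$, put $\omega=\hat v/v\ge1$. Lemma~\ref{lem:hazard}(b) gives $\hat\kappa\le\omega\kappa$ and $\hat\lambda\ge\omega\lambda$. The function $\xi\mapsto\frac12\ln(1+\xi)-\ln(1+\omega\xi/2)$ is non-increasing on $[0,\infty)$, and \eqref{eq:E2} follows.

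Let $U(r)=u(v(r))$ and $\hat U(r)=\frac1r\int_0^rU$. By Lemma~\ref{lem:incr}(a), $\kappa\le U$ and $0\le\hat\kappa-\kappa\le\hat U-U$. Thus \eqref{eq:E2} and \eqref{eq:elem1} yield
\begin{align*}
E_1+E_2&\le\int_0^{\hat U-U}s\cosh(U+s)\,ds\\
&=\cosh U-\cosh\hat U+(\hat U-U)\sinh\hat U=\cosh U-(r\cosh\hat U)'.
\end{align*}
Put $\vartheta_0=\theta(v(q))$ and $\Delta=\hat U(q)-U(q)\ge0$. By Lemma~\ref{lem:incr}(b), on $(0,q]$ the function $\cosh U-\ln\cosh\theta(v)$ is largest at $q$. Hence the first integral in \eqref{eq:master} is at most
\[
-q\bigl[\ln\cosh\vartheta_0+\cosh(U(q)+\Delta)-\cosh U(q)\bigr].
\]
Since $\theta\le L$, we have $\sinh U(q)\ge\sinh\ln(1+\vartheta_0)=\frac34b(\vartheta_0)$. Consequently,
\begin{equation}\label{eq:first}
\int_0^q\bigl[E_1+E_2-\ln\cosh\theta(v)\bigr]dr\le-q\bigl[\ln\cosh\vartheta_0+\tfrac34b(\vartheta_0)\Delta+\tfrac12\Delta^2\bigr].
\end{equation}

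\step{Step 6 (the second integral).}
For $0\le\vartheta<\vartheta_0$ let $n(\vartheta)\in[q,p]$ be the length of the interval $\{\rho\in(0,p):\theta(v(\rho))>\vartheta\}$. Fix $r\in(q,p)$ and write $x=x(r)$, $\tilde v=v\wedge v(q)$. We use Jensen's inequality and \eqref{eq:elem2}, and then Lemma~\ref{lem:incr}(a),(c):
\begin{align*}
E_1(r)&\le\frac1r\int_0^r\Bigl[\tfrac34\bigl(k_x(v(\rho))-k_x(\tilde v(\rho))\bigr)
+\Phi\bigl(k_x(\tilde v(\rho))\bigr)-\Phi\bigl(k_x(v(r))\bigr)\Bigr]d\rho\\
&\le\frac{3q\Delta}{4r}+\frac1r\int_0^r\!\int_{\theta(v(r))}^{\theta(\tilde v(\rho))}\chi(\vartheta)\,d\vartheta\,d\rho\\
&=\frac{3q\Delta}{4r}+\int_0^{\vartheta_0}\chi(\vartheta)\,\frac{n(\vartheta)}r\,1_{\{r\ge n(\vartheta)\}}\,d\vartheta .
\end{align*}
Also $\int_q^pc(\theta(v))\,dr=\int_0^{\vartheta_0}(n-q)c'\,d\vartheta$. By the definition of $w$ (with $\sigma=n/p$),
\begin{align*}
\int_q^p\bigl[E_1+c(\theta(v))\bigr]dr
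&\le\tfrac34q\Delta\ln\frac pq+\int_0^{\vartheta_0}\Bigl[(n-q)c'+\chi n\ln\frac pn\Bigr]d\vartheta\\
&\le\tfrac34q\Delta\ln\frac pq+pC(\vartheta_0)-qc(\vartheta_0).
\end{align*}
We add this to \eqref{eq:first} and put $\eta=\frac34\Delta$. Then \eqref{eq:master} becomes
\[
J+I(p)+I(q)\le pC(\vartheta_0)-q\vartheta_0+q\eta\Bigl(\ln\frac pq-b(\vartheta_0)-\frac89\eta\Bigr).
\]
By Lemma~\ref{lem:num}, $J\le0$ provided that $q\ge p/15$.

\step{Step 7 (excluding small $q$).}
It remains to show that $J>0$ forces $q\ge p/15$. By \eqref{eq:tangent}, for $s>0$ and $\tau=g'(s)$,
\[
e^{g(s)}\,\EE e^{-f(-R)}\le e^{\tau s+L(\tau)-\Lambda(2\tau)}\le2e^{\tau s+L(\tau)-L(2\tau)}.
\]
So Lemma~\ref{lem:crude} gives
\begin{equation}\label{eq:pm}
4p(1-q)e^J=\EE e^{g(R)}\,\EE e^{-f(-R)}\le14/5 .
\end{equation}
Next, repeat Step 3 with the same $f,g$ but with $-R$ in place of $X$. The new quantile functions are negative on $(0,1)$ and vanish at $0$, and \eqref{eq:point} holds with $\ln(\EE e^{g(-R)}\EE e^{-f(-R)})$ as its left-hand side. Now \eqref{eq:V4} applies on all of $(0,1)$, with $V_3(0+)=V_3(1-)=0$. Integrating, we get for the original $p,q,J$
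\begin{equation}\label{eq:mm}
4(1-p)(1-q)e^J=\EE e^{g(-R)}\,\EE e^{-f(-R)}\le1 .
\end{equation}
If $J>0$, then the sum of \eqref{eq:pm} and \eqref{eq:mm} gives $q>1/20$. Since $q\le1/2$, \eqref{eq:pm} then gives
\[
\frac qp>\frac{10}7q(1-q)>\frac{19}{280}>\frac1{15}.\qedhere
\]
\end{proof}

\section{Non-symmetric random variables}\label{sec:nonsym}

We deduce Theorem~\ref{thm:nonsym} by comparing $X$ with $Y=X-X'$. We may assume that $X$ is not constant. A sum of two independent variables with log-concave survival functions has a log-concave survival function \cite{BMP}, so $Y$ also satisfies the assumption of Theorem~\ref{thm:nonsym}. This assumption excludes atoms and gaps in the support, and it implies exponential decay of both tails. In particular $\PP(|Y|\ge s)=2\PP(Y\ge s)$ for $s\ge0$, so Theorem~\ref{thm:main} applies to $Y$.

For $Z\in\{X,Y\}$ let $Q_Z$ be the continuous decreasing function on $(0,1)$ with $\PP(Z>Q_Z(q))=q$, and let
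\[
W_Z(q)=\EE\bigl(Z-Q_Z(q)\bigr)_+=-\int_0^qs\,dQ_Z(s).
\]
The following lemma says that $X$ is smaller than $Y$ in the excess wealth order. It is known (see \cite[Section~3.C]{SS} for this order), and we include the short proof.

\begin{lemma}\label{lem:ew}
We have $W_X\le W_Y$ on $(0,1)$.
\end{lemma}

\begin{proof}
The function $z\mapsto Q_X(e^{-z})$ is concave, so $-sQ_X'(s)$ is non-decreasing and $W_X$ is convex. Extend $W_X$ to $[0,1]$ by its limits. Put $S(x)=\PP(X>x)$. Then $\EE(X-x)_+\ge W_X(S(x))$ for all $x\in\RR$. For $y=Q_Y(q)$, Jensen's inequality gives
\[
W_Y(q)=\EE(X-X'-y)_+\ge\EE W_X\bigl(S(X'+y)\bigr)\ge W_X\bigl(\EE S(X'+y)\bigr)=W_X(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsym}]
Let $\varphi=\Lambda_Y^*(\cdot/2)$ and $g=f\ic\varphi$. The assumption and the cost do not change when $X$ is replaced by $-X$. So, exactly as in Step 1 above, we may assume that $f$ is non-decreasing and $a$-Lipschitz, with $\Lambda_Y$ finite near $2a$, and that \eqref{eq:tangent} holds with $\Lambda=\Lambda_Y$.

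Let $a_1,a_2$ be the probability densities on $(0,1)$ proportional to $e^{g\circ Q_X}$ and $e^{-f\circ Q_X}$. Their entropies $H_i=\int_0^1a_i\ln a_i$ are finite. Put $A_i(q)=\int_0^qa_i$. Then $A_1$ is concave, $A_2$ is convex, and $A_2\le A_1$. Define
\[
x_Z=Q_Z\circ A_1^{-1},\qquad y_Z=Q_Z\circ A_2^{-1},\qquad t=g'\circ x_X .
\]
The functions $x_Z,y_Z$ are integrable because the entropies are finite. By \eqref{eq:tangent},
\begin{equation}\label{eq:JX}
\begin{aligned}
\ln\bigl(\EE e^{g(X)}\EE e^{-f(X)}\bigr)+H_1+H_2&=\int_0^1\bigl[g(x_X)-f(y_X)\bigr]\\
&\le\int_0^1\bigl[t(x_X-y_X)-\Lambda_Y(2t)\bigr].
\end{aligned}
\end{equation}
By Fubini's theorem,
\[
\int_0^1t(x_Z-y_Z)=\int_0^1K\,dW_Z,\qquad\text{where}\quad K(q)=\frac1q\int_{A_2(q)}^{A_1(q)}t(r)\,dr .
\]
Here $K(q)$ is the product of $(A_1(q)-A_2(q))/q$ and the mean of $t$ over $[A_2(q),A_1(q)]$. Both factors are non-negative and non-increasing in $q$. By Lemma~\ref{lem:ew}, the right-hand side of \eqref{eq:JX} does not decrease when $x_X,y_X$ are replaced by $x_Y,y_Y$.

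Choose a convex Lipschitz function $\tilde f$ with $\tilde f'(y_Y(r))=t(r)$ for all $r$, and let $\tilde g=\tilde f\ic\varphi$. Bounding $\tilde f$ from below by its tangent at $y_Y$, we get
\[
\tilde g(x_Y)\ge\tilde f(y_Y)+t(x_Y-y_Y)-\Lambda_Y(2t).
\]
By the Gibbs variational inequality, the right-hand side of \eqref{eq:JX} is thus at most
\[
\int_0^1\bigl[\tilde g(x_Y)-\tilde f(y_Y)\bigr]\le H_1+H_2+\ln\bigl(\EE e^{\tilde g(Y)}\EE e^{-\tilde f(Y)}\bigr).
\]
The last logarithm is non-positive by Theorem~\ref{thm:main}, applied to $Y$ and $\tilde f\vee(-n)$ with $n\to\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

We show that the constants in both theorems are optimal.

First let $X$ be symmetric with $0<M=\|X\|_\infty<\infty$, and let $\beta<2$. The cost $\varphi=\Lambda_X^*(\cdot/\beta)$ is infinite outside $[-\beta M,\beta M]$. Put $\delta=(2-\beta)M/3$ and $f(x)=a(x+M-\delta)_+$ with $a>0$. Then $f\ic\varphi\ge a\delta$ on $[M-\delta,\infty)$, so the left-hand side of \eqref{eq:ICI} is at least $e^{a\delta}\PP(X\ge M-\delta)^2$. This exceeds $1$ for large $a$.

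The other examples use the usual passage to a convex Poincar\'e inequality. Suppose that $X$ has an exponential moment and satisfies the convex ICI with the cost $\varphi=\gamma\Lambda_Y^*(\cdot/\beta)$, where $\gamma>0$ and $Y$ is symmetric with an exponential moment. Let $f\ge0$ be convex and Lipschitz, and let $f'$ be any choice of its subgradients. Then
\[
(\eps f)\ic\varphi\ge\eps f-\varphi^*(\eps f')=\eps f-\gamma\Lambda_Y(\beta\eps f'/\gamma).
\]
Expanding \eqref{eq:ICI} to second order in $\eps$ gives
\begin{equation}\label{eq:Poinc}
\Var f(X)\le\frac{\beta^2\,\EE Y^2}{2\gamma}\,\EE f'(X)^2 .
\end{equation}

If $X=Y$ is a random sign, take $f(x)=(x+1)_+$ with $f'(-1)=0$. Then \eqref{eq:Poinc} reads $\beta^2\ge4\gamma$.

Finally, let $Y$ have the density $\frac12e^{-|x|}$, so that $\EE Y^2=2$. Let $X$ be either $Y$ or a standard one-sided exponential variable; in the latter case $X-X'$ has the law of $Y$. By monotone approximation, \eqref{eq:Poinc} extends to $f(x)=e^{ax}$ with $0<a<\frac12$. As $a\to\frac12$,
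\[
\frac{\Var f(X)}{\EE f'(X)^2}=\frac1{a^2}\Bigl(1-\frac{(\EE e^{aX})^2}{\EE e^{2aX}}\Bigr)\longrightarrow4,
\]
so again $\beta^2\ge4\gamma$. Hence in neither theorem can one decrease $\beta=2$ or increase $\gamma=1$.

\end{document}
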